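\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ten}{\otimes}
\newcommand{\bten}{\overline{\otimes}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
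\newtheorem{rem}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}
\newtheorem{defi}[lemma]{Definition}
\allowdisplaybreaks

\begin{document}
\title[CLSI via volumes and integer lengths]{Complete logarithmic Sobolev inequality via volumes and integer lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the log-Sobolev constant of every compact connected Lie group with a bi-invariant metric up to a factor $e$, in terms of the volumes of its homogeneous spaces. We then prove that the complete modified log-Sobolev constant agrees with the scalar one up to a factor $3e$. For flat tori and quantum tori, this gives a dimension-free formula in terms of determinants of sublattices. We also prove that on any discrete group, every integer-valued conditionally negative definite length function generates a semigroup with complete modified log-Sobolev constant at least $1/(3\pi)$. No growth condition or approximation property is required.
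\end{abstract}
\maketitle

\section{Introduction}
The strength of logarithmic Sobolev inequalities lies in their independence of dimension. For quantum Markov semigroups, the version that is stable under tensor products is the complete modified log-Sobolev inequality (in short, CLSI). Its two main sources of dimension-free constants are product structure and strictly positive curvature \cite{CM,LJL,WZ}.

Many natural semigroups have only non-negative curvature. Brannan, Gao and Junge \cite{BGJ1,BGJ2} showed that central semigroups on compact groups and quantum groups always satisfy this weaker condition, and that their CLSI constant is at least $1/(4t_{cb})$, where $t_{cb}$ is the CB-return time. The curvature assumption was later removed in \cite{GJLL}. The return time, however, depends on the size of the system. For a Fourier multiplier semigroup it is controlled by a growth condition on the length function, and for a word length with generating set $S$ the constant in \cite{BGJ2} has order $1/\log|S|$. Sharp constants are known for special lengths, such as those of free groups and Coxeter groups \cite{BGJ2,WZ}; see \cite{XZ,Yao} for the sharp Gross inequality on free groups.

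The difficulty already appears for a flat torus of dimension $n$ with dual lattice $L$. Put
\[\si(L)=\min_{0\neq M\subset L}(\det M)^{1/\rank M},\]
the minimum being over all sublattices. The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS} can be read as the estimate $t_{cb}\lesssim \si(L)^{-2}\log^2 n$. No estimate of the return time can remove the dimension, because $t_{cb}$ has order $\log n$ for $L=\Z^n$. The spectral gap is not the right parameter either, as it can exceed the log-Sobolev constant by a factor of order $n$. For recent work on reverse Minkowski estimates and on the spectral gap of flat tori, see \cite{LRR} and \cite{Milman}.

There is a second difficulty. Even when the scalar constant is known, it is unclear how to pass to the complete one, since hypercontractivity and the Rothaus lemma fail for matrix-valued functions. The comparison for finite Markov chains in \cite{GJLL} loses a factor depending on the smallest stationary probability.

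In this paper we obtain dimension-free constants without positive curvature or product structure. Write $\al(G)$ and $\al_c(G)$ for the scalar and the complete constant of the heat semigroup on $G$. Our results are the following.
\begin{enumerate}
\item[i)] Let $G$ be a compact connected Lie group with any bi-invariant metric, and let $v(G)$ be the supremum of $\vol(G/K)^{2/\dim (G/K)}$ over proper closed subgroups $K$. Then
\[2\pi e\le \al(G)\,v(G)\le 2\pi e^2\]
(Theorem \ref{scalar}). For a flat torus, $v=\si(L)^{-2}$.
\item[ii)] For the same groups, the scalar inequality implies the complete one with a universal loss (Theorems \ref{torus} and \ref{lie}):
\[\frac{\al(G)}{3e}\le\al_c(G)\le\al(G).\]
\item[iii)] On an arbitrary discrete group, every integer-valued conditionally negative definite length function gives a semigroup with $\frac1{3\pi}$-CLSI (Theorem \ref{integer}). This covers all word-length semigroups.
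\item[iv)] The CLSI constant of a quantum torus with any flat metric is determined up to a factor $3e$ (Corollary \ref{qtori}).
\end{enumerate}
We do not claim that the numerical constants are optimal.

The proofs rest on two ideas. For i), we take an extremal density $f$ of a log-Sobolev functional and estimate an unknown group element from independent samples of the translated density. Extremality gives a lower bound for the information gained from each sample, and the volume of the orbit of $f$ gives an upper bound for the total. The two bounds have the same leading term, and comparing their constant terms gives the theorem. For ii) and iii), we modify the intertwining relation between the gradient and the semigroup. When the frequencies lie in a lattice, the identity operator in this relation can be replaced by a random symmetric operator, whose size measures how well a Gaussian vector is predicted from its class modulo the dual lattice. This operator takes over the role of positive curvature.

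Section 2 collects definitions and known facts. Section 3 treats the scalar constant and Section 4 the complete one. Section 5 is about Fourier multipliers; it uses only Section 2 and Lemma \ref{kernel}. Section 6 contains the applications to quantum tori, Schur multipliers and lattice sums.

\section{Preliminary}
\subsection{Modified logarithmic Sobolev inequalities}
Let $(\M,\tau)$ be a finite von Neumann algebra with a normal faithful tracial state. Let $T_t=e^{-At}$ be a $\tau$-symmetric quantum Markov semigroup on $\M$, and let $E$ be the conditional expectation onto its fixed point algebra. For positive invertible $\rho$ we write
\[H(\rho)=\tau(\rho\log\rho),\quad D(\rho\|E\rho)=H(\rho)-H(E\rho),\quad I(\rho)=\tau(A\rho\log\rho).\]

\begin{defi}
The semigroup satisfies $\la$-MLSI if $2\la D(\rho\|E\rho)\le I(\rho)$ for all densities $\rho$ in its Dirichlet algebra. It satisfies $\la$-CLSI if $T_t\ten\id_\R$ satisfies $\la$-MLSI for every finite von Neumann algebra $\R$.
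\end{defi}

The $\la$-MLSI is equivalent to the decay $D(T_t\rho\|E\rho)\le e^{-2\la t}D(\rho\|E\rho)$, see \cite{BGJ1}. Both sides of the decay estimate are $L_2$-continuous on bounded sets. By Kaplansky's theorem, it therefore suffices to check the inequality on the positive invertible elements of a $T_t$-invariant, weak$^*$-dense unital $*$-subalgebra of smooth elements. We use $C^\infty(G;\R)$ for a compact Lie group $G$, and $\C\Gamma\ten\R$ for a discrete group $\Gamma$. On these algebras $T_t\rho\to E\rho$ in norm, and
\begin{equation}\label{debruijn}
D(\rho\|E\rho)=\int_0^\infty I(T_t\rho)\,dt .
\end{equation}

\subsection{Fisher information}
For positive invertible $\rho\in\M$ and $x\in L_2(\M)$, set
\begin{equation}\label{bkm}
\gamma_\rho(x)=\int_0^\infty\|(\rho+s)^{-1/2}x(\rho+s)^{-1/2}\|_2^2\,ds .
\end{equation}
If $A=\delta^*\delta$ for a symmetric derivation $\delta$ into a larger finite von Neumann algebra, the chain rule gives $I(\rho)=\gamma_\rho(\delta\rho)$, see \cite{CM,LJL}. We need the following standard form of Lieb's convexity theorem.

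\begin{lemma}\label{mono}
If $F$ is a trace preserving conditional expectation, then $\gamma_{F\rho}(Fx)\le\gamma_\rho(x)$.
\end{lemma}
\begin{proof}
Apply the identity $\int_0^\infty\frac{ds}{(a+s)(b+s)}=\int_0^1\frac{ds}{(1-s)a+sb}$ to left and right multiplication by $\rho$. This gives
\[\gamma_\rho(x)=\int_0^1\sup_{y\in\M}\Big(2\operatorname{Re}\tau(y^*x)-(1-s)\tau(y^*\rho y)-s\,\tau(y\rho y^*)\Big)ds .\]
Restricting $y$ to the range of $F$ turns the right hand side into $\gamma_{F\rho}(Fx)$.
\end{proof}

\subsection{Compact Lie groups and lattices}
Let $G$ be a nontrivial compact connected Lie group with a bi-invariant metric, and let $e_1,\dots,e_n$ be an orthonormal basis of its Lie algebra $\mathfrak g$. Densities are taken with respect to the Haar probability measure. Put
\[\partial_\xi\rho(z)=\frac{d}{ds}\rho(\exp(s\xi)z)\Big|_{s=0},\qquad \partial'_\xi\rho(z)=\frac{d}{ds}\rho(z\exp(s\xi))\Big|_{s=0}.\]
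We write $\partial_a=\partial_{e_a}$, $\nabla=(\partial_a)_a$ and $\nabla'=(\partial'_{e_a})_a$. The heat semigroup has generator $A=-\sum_a\partial_a^2$. Its optimal MLSI and CLSI constants are $\al(G)$ and $\al_c(G)$. As the semigroup is a diffusion, $\al(G)$ is also the constant in Gross's inequality, and it is at most the spectral gap.

For positive invertible $\rho\in C^\infty(G;\R)$, the \emph{Fisher matrix} $J(\rho)$ is the real symmetric matrix defined by
\[\lan\xi,J(\rho)\xi\ran=\gamma_\rho(\partial_\xi\rho),\qquad \xi\in\mathfrak g .\]
Thus $I(\rho)=\tr J(\rho)$. For a scalar density $f$, $J(f)$ is the covariance of the centered vector $\nabla\log f$ under $f$. We define $J'(f)$ in the same way from $\nabla'$. The kernel of $J(\rho)$ is the Lie algebra of the closed subgroup $\{k:\rho(k\,\cdot)=\rho\}$.

For a proper closed subgroup $K$, we give $G/K$ the metric that makes $G\to G/K$ a Riemannian submersion, and we set
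\[v(G)=\sup_K\vol(G/K)^{2/\dim(G/K)} .\]

Let $\T=\RR^n/\Lambda$ be a flat torus. Its characters are $e^{2\pi i\lan k,x\ran}$, with $k$ in the dual lattice $L$. For a sublattice $M\subset L$ of any rank, $\det M$ is its covolume in its linear span. The quotients of $\T$ are the tori whose dual lattices are the sublattices $M\subset L$, and such a torus has volume $1/\det M$. Hence
\begin{equation}\label{vsigma}
v(\T)=\si(L)^{-2}.
\end{equation}
The minimum defining $\si(L)$ is attained, because the exterior powers of $L$ are discrete.

\subsection{Gaussian spaces}
Let $W$ be an isonormal Gaussian process over a separable real Hilbert space $\HH$, defined on a probability space $\Omega$ which it generates. Let $N$ be the number operator, and write $V_j$ for the component of $V\in L_2(\Omega)$ in the $j$-th Wiener chaos. The Malliavin derivative $\mathsf D$ satisfies
\[\mathsf De^{iW(k)}=ie^{iW(k)}k,\qquad \mathsf D^*\mathsf D=N,\qquad \mathsf DN=(N+1)\mathsf D .\]
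For $|z|\le1$ we have Mehler's formula
\begin{equation}\label{mehler}
\lan e^{iW(k)},z^Ne^{iW(l)}\ran=e^{-(|k|^2+|l|^2)/2}\,e^{z\lan k,l\ran}.
\end{equation}
An orthogonal operator $U$ on $\HH$ induces an automorphism $\vartheta_U$ of the Gaussian space with $\vartheta_UW(h)=W(Uh)$. We refer to \cite{NP} for these facts.

\section{Heat semigroups on compact Lie groups}
This section is devoted to the following theorem.

\begin{theorem}\label{scalar}
For every compact connected Lie group $G$ with a bi-invariant metric,
\[\frac{2\pi e}{v(G)}\le\al(G)\le\frac{2\pi e^2}{v(G)} .\]
In particular, $2\pi e\,\si(L)^2\le\al(\T)\le2\pi e^2\si(L)^2$ for a flat torus with dual lattice $L$.
\end{theorem}

\subsection{A Stam inequality}
If $X$ and $Z$ are independent with densities $\mu$ and $f$, we write $\mu*f$ for the density of $XZ$. That a Poincar\'e inequality improves Stam's inequality for Fisher information is an idea from the entropic central limit theorem \cite{BBN,JB}. We need a matrix version for two different densities, with the exact constant.

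\begin{lemma}\label{stam}
Let $f$ and $\mu$ be smooth positive densities on $G$. Suppose that for some $\beta>0$,
\begin{equation}\label{poincare}
\beta\int h^2f\le\int|\nabla h|^2f\qquad\text{for all smooth $h$ with }\int hf=0 .
\end{equation}
Then
\[I(f)-I(\mu*f)\ge\beta\tr\big(J(f)(\beta+J'(\mu))^{-1}\big).\]
\end{lemma}
\begin{proof}
Write $J=J(f)$, $J'=J'(\mu)$, $g=\mu*f$ and $\ell(x,z)=\log g(xz)$. With $X,Z$ as above, put
\[V=\nabla\log f(Z),\qquad V'=\nabla'\log\mu(X),\qquad U=\nabla_z\ell(X,Z)=\nabla'_x\ell(X,Z).\]
Differentiating $g(y)=\int\mu(x)f(x^{-1}y)\,dx$ shows that
\[\Ad_XU=\nabla\log g(XZ)=\EE[\Ad_XV\mid XZ].\]
Since $\Ad_X$ is orthogonal, the vector $R=V-U$ satisfies
\begin{equation}\label{loss}
\EE|R|^2=I(f)-I(g).
\end{equation}

Let $R_1=\EE[R\mid Z]$ and $\ell_0=\ell-\EE[\ell\mid X]-\EE[\ell\mid Z]+\EE\ell$. Then $\nabla_z\ell_0=U-\EE[U\mid Z]=R_1-R$. For each $x$, the function $\ell_0(x,\cdot)$ has mean zero under $f$. So \eqref{poincare} gives
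\begin{equation}\label{two}
\EE|R_1|^2+\beta\,\EE\ell_0^2\le\EE|R_1|^2+\EE|R-R_1|^2=\EE|R|^2 .
\end{equation}

Let $P=(1+J'/\beta)^{-1}$. Integration by parts in $x$ gives $\EE\lan PV,U\ran=-\EE[\lan PV,V'\ran\ell]$. Here $\ell$ may be replaced by $\ell_0$, because $V$ and $V'$ are independent and centered. Therefore
\[\tr(PJ)=\EE\lan PV,R\ran+\EE\lan PV,U\ran=\EE\lan PV,R_1\ran-\EE[\lan PV,V'\ran\ell_0].\]
On the other hand,
\[\EE|PV|^2+\beta^{-1}\EE\lan PV,V'\ran^2=\tr\big(P(1+J'/\beta)PJ\big)=\tr(PJ).\]
By the Cauchy--Schwarz inequality and \eqref{two}, $\tr(PJ)^2\le\tr(PJ)\,\EE|R|^2$. Together with \eqref{loss}, this is the assertion.
\end{proof}

\subsection{An entropy estimate}
The next lemma is a form of the classical asymptotic bound for the information carried by $m$ samples; compare \cite{CB}.

\begin{lemma}\label{local}
Let $Q$ be a closed Riemannian manifold of dimension $r\ge 1$. Let $\mu_m$ be random smooth positive densities with respect to the normalized volume, such that $\EE\mu_m\equiv1$ and $\EE I(\mu_m)\le mr$. Then, as $m\to\infty$,
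\[\EE H(\mu_m)\le\log\vol(Q)+\frac r2\log\frac m{2\pi e}+o(1).\]
\end{lemma}
\begin{proof}
The Euclidean log-Sobolev inequality states that for $\nu\ge0$ on $\RR^r$ with mass $p$, and for any $t>0$,
\[\int\nu\log\frac\nu p\le t\int\frac{|\nabla\nu|^2}\nu-\frac{pr}2\log(4\pi e^2t).\]
Fix $\eps>0$ and cover $Q$ by finitely many precompact charts that distort lengths by a factor at most $e^\eps$. Suppose $\nu\,d\!\vol$ has mass $p$ and is supported in one chart. Applying the Euclidean inequality to its push-forward gives
\begin{equation}\label{chart}
\int\nu\log\frac\nu p\,d\!\vol\le te^{3\eps}\int\frac{|\nabla\nu|^2}\nu d\!\vol+p\Big(Ct+r\eps-\frac r2\log(4\pi e^2t)\Big).
\end{equation}
Here and below, $C$ depends only on $Q$ and $\eps$. It absorbs the gradient of the logarithm of the Jacobian.

Choose smooth functions $w_i$, each supported in a chart, such that $\sum_iw_i^2=1$ and the mean of $-\sum_iw_i^2\log w_i^2$ over $Q$ is at most $\eps$. They are obtained by smoothing the indicator functions of a finite partition in a thin neighborhood of its boundaries. Apply \eqref{chart} to $\nu_i=w_i^2\mu_m/\vol(Q)$ and sum over $i$. The masses $p_i$ add up to $1$, so $-\sum_i p_i\log p_i\ge0$. Since $\sum_iw_i\nabla w_i=0$, the Fisher informations of the $\nu_i$ add up to at most $I(\mu_m)+C$. Taking expectations and using $\EE\mu_m\equiv1$, we obtain
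\[\EE H(\mu_m)-\log\vol(Q)-\eps\le te^{3\eps}mr+Ct+r\eps-\frac r2\log(4\pi e^2t).\]
Now take $t=1/(2m)$, let $m\to\infty$, and then let $\eps\to0$.
\end{proof}

\subsection{The volume criterion}
\begin{proof}[Proof of Theorem \ref{scalar}]
We begin with the lower bound. Fix $\beta>\al(G)$ and consider, on densities, the functional
\[\Phi(f)=H(f)-\frac1{2\beta}I(f).\]
By a theorem of Rothaus \cite{Rothaus}, on a closed connected manifold this functional attains its supremum at a smooth, strictly positive density $f$. The supremum is positive by the choice of $\beta$, so $f$ is not constant. If $\int hf=0$, then
\[\frac{d^2}{d\eps^2}\Phi\big(f(1+\eps h)\big)\Big|_{\eps=0}=\int h^2f-\frac1\beta\int|\nabla h|^2f .\]
Hence $f$ satisfies \eqref{poincare}. Write $J=J(f)$. Since $\Phi(\mu*f)\le\Phi(f)$, Lemma \ref{stam} gives
\begin{equation}\label{gain}
H(f)-H(\mu*f)\ge\frac12\tr\big(J(\beta+J'(\mu))^{-1}\big)
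\end{equation}
for every smooth positive density $\mu$.

Let $X$ be Haar distributed, let $Z_1,Z_2,\dots$ have density $f$, all independent, and set $Y_j=XZ_j$. The conditional density of $X$ given $Y_1,\dots,Y_m$ is
\[\mu_m(x)=c(Y_1,\dots,Y_m)\prod_{j=1}^mf(x^{-1}Y_j).\]
It satisfies $\EE\mu_m\equiv1$ and $\nabla'\log\mu_m(X)=-\sum_{j\le m}\nabla\log f(Z_j)$. The summands are independent and centered, so
\begin{equation}\label{post}
\EE J'(\mu_m)=mJ .
\end{equation}

The quantity $\varphi(m)=\EE H(\mu_m)$ is the mutual information between $X$ and $(Y_1,\dots,Y_m)$. Given $Y_1,\dots,Y_m$, the next sample has density $\mu_m*f$. Given also $X$, its density is a translate of $f$. The chain rule for mutual information, followed by \eqref{gain}, \eqref{post} and the operator convexity of the inverse, yields
\[\varphi(m+1)-\varphi(m)=H(f)-\EE H(\mu_m*f)\ge\frac12\tr\big(J(\beta+mJ)^{-1}\big).\]
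Let $s_1,\dots,s_r$ be the nonzero eigenvalues of $J$; note that $r\ge1$. Since $\varphi(0)=0$, comparing the sum with an integral gives
\begin{equation}\label{lower}
\varphi(m)\ge\frac12\sum_{i=1}^r\log\Big(1+\frac{ms_i}\beta\Big)\ge\frac r2\log\frac m\beta+\frac12\log(s_1\cdots s_r).
\end{equation}

Now let $K=\{k\in G:f(k\,\cdot)=f\}$. Its Lie algebra is $\ker J$, so $\dim(G/K)=r$. Each $\mu_m$ is right $K$-invariant, and is thus a density on $G/K$. For $k\in K$ we have $\nabla\log f(kz)=\Ad_k\nabla\log f(z)$, so $J$ is $\Ad(K)$-invariant. Therefore $J$ defines a $G$-invariant Riemannian metric on $G/K$, whose total volume is $(s_1\cdots s_r)^{1/2}\vol(G/K)$. In this metric the Fisher information of $\mu_m$ is $\tr(J^{-1}J'(\mu_m))$, computed on $(\ker J)^\perp$. By \eqref{post} its expectation is $mr$. Lemma \ref{local} gives
\begin{equation}\label{upper}
\varphi(m)\le\log\vol(G/K)+\frac12\log(s_1\cdots s_r)+\frac r2\log\frac m{2\pi e}+o(1).
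\end{equation}
When \eqref{lower} and \eqref{upper} are compared, both $m$ and the eigenvalues cancel. What remains is
\[\vol(G/K)^{2/r}\ge\frac{2\pi e}{\beta}.\]
Letting $\beta$ decrease to $\al(G)$ proves the lower bound.

For the upper bound we use the usual Gaussian test function. Let $Q=G/K$ be any quotient, of dimension $r\ge1$. Pulling densities back to $G$ shows that $2\al(G)H\le I$ holds on $Q$. By O'Neill's formula, $Q$ has non-negative curvature. Let $d$ be the distance from a point of $Q$, and put $\zeta(u)=\int_Qe^{-d^2/2u}d\!\vol$. By the Bishop--Gromov theorem, $u^{-r/2}\zeta(u)$ is non-increasing and at most $(2\pi)^{r/2}$. Let $f$ be the density proportional to $e^{-d^2/2u}$. The mean of $d^2$ under $f$ is $2u^2\zeta'(u)/\zeta(u)\le ru$, and hence
\[H(f)\ge\log\vol(Q)-\frac r2\log(2\pi eu),\qquad I(f)\le\frac ru .\]
Choose $u=\vol(Q)^{2/r}/(2\pi e^2)$. Then $H(f)\ge r/2$, so $\al(G)\le1/u$. The statement for tori follows from \eqref{vsigma}.
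\end{proof}

\section{From the scalar to the complete inequality}
\subsection{An intertwining operator}
The following operator is built like the Stein kernels of Malliavin calculus \cite{NP}. The point is that it is symmetric.

\begin{lemma}\label{kernel}
Let $\Sigma$ be a discrete additive subgroup of a separable real Hilbert space $\HH$, and let $\mathcal F$ be the $\si$-algebra generated by $\{e^{iW(k)}:k\in\Sigma\}$. Define
\[V(h)=\EE[W(h)\mid\mathcal F],\qquad S(h)=\mathsf DN^{-1}V(h).\]
Then $S:\HH\to L_2(\Omega;\HH)$ has the following properties.
\begin{enumerate}
\item[i)] $\|S(h)\|^2=\sum_{j\ge1}\frac1j\|V(h)_j\|_2^2\le\|V(h)\|_2^2$.
\item[ii)] $\EE[e^{iW(k)}S(k)]=e^{-|k|^2/2}\,k$ for every $k\in\Sigma$.
\item[iii)] If $U$ is orthogonal and $U\Sigma=\Sigma$, then $S(Uh)=(\vartheta_U\ten U)S(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $V(h)$ is centered, $S$ is well defined, and i) follows from $\mathsf D^*\mathsf D=N$. Property iii) holds because $\vartheta_U$ preserves $\mathcal F$.

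We claim that
\begin{equation}\label{sym}
\lan S(h),h'\ran=\lan S(h'),h\ran,\qquad h,h'\in\HH .
\end{equation}
Suppose first that $\Sigma$ is finitely generated, so that it is a lattice in its span $\HH_0$. Let $Z$ be the standard Gaussian vector in $\HH_0$ determined by $W$. Then $\mathcal F$ is generated by the class of $Z$ modulo $2\pi\Sigma^*$, where $\Sigma^*\subset\HH_0$ is the dual lattice. With $p(z)=\sum_{y\in2\pi\Sigma^*}e^{-|z+y|^2/2}$, this gives
\begin{equation}\label{score}
V(h)=-\lan h,\nabla\log p(Z)\ran .
\end{equation}
Thus $\lan\mathsf DV(h),h'\ran$ is a Hessian, and is symmetric in $h$ and $h'$. As $\mathsf DN^{-1}=(N+1)^{-1}\mathsf D$ on centered variables, \eqref{sym} follows. A general $\Sigma$ is an increasing union of a sequence of finitely generated subgroups, and \eqref{sym} passes to the limit by martingale convergence and the boundedness of $\mathsf DN^{-1}$.

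For $k\in\Sigma$, the variable $e^{iW(k)}$ is $\mathcal F$-measurable. Hence
\begin{align*}
i\,\EE[e^{iW(k)}\lan S(h),k\ran]&=\EE\lan\mathsf DN^{-1}V(h),\mathsf De^{iW(k)}\ran=\EE[V(h)e^{iW(k)}]\\
&=\EE[W(h)e^{iW(k)}]=i\lan h,k\ran e^{-|k|^2/2}.
\end{align*}
By \eqref{sym}, this is ii) paired with an arbitrary $h$.
\end{proof}

\subsection{Flat tori}
We first treat functions whose Fisher information is the same in all directions.

\begin{prop}\label{iso}
Let $\T$ be a flat torus, and let $\rho\in C^\infty(\T;\R)$ be positive and invertible. If $J(\rho)$ is a multiple of the identity, then
\[2\al(\T)\,D(\rho\|E\rho)\le3I(\rho).\]
\end{prop}
\begin{proof}
Write $\al=\al(\T)$, $n=\dim\T$ and $J(\rho)=s\cdot1$. Let $Z$ be a standard Gaussian vector in $\RR^n$. Let $p_u$ be the density of $\sqrt uZ$ on $\T$, and put $\rho_u(x)=\EE\rho(x+\sqrt uZ)=T_{u/2}\rho(x)$.

Apply Lemma \ref{kernel} to $\Sigma=2\pi\sqrt u\,L$ and write $S_{ab}=\lan S(e_a),e_b\ran$. Property ii), applied to each Fourier coefficient of $\rho$, says that
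\[\partial_b\rho_u(x)=\EE\sum_aS_{ab}\,\partial_a\rho(x+\sqrt uZ).\]
We use Lemma \ref{mono} for the expectation over $\Omega$, and then the translation invariance of Haar measure:
\[I(\rho_u)\le\sum_b\EE\sum_{a,a'}S_{ab}S_{a'b}J(\rho)_{aa'}=s\sum_a\|S(e_a)\|^2 .\]
By i) and \eqref{score}, the last sum is at most $\sum_a\|V(e_a)\|_2^2=uI(p_u)$. Hence
\begin{equation}\label{contract}
I(\rho_u)\le s\,u\,I(p_u).
\end{equation}

Put $h(u)=H(p_u)$, so that $h'(u)=-I(p_u)/2$. We have $2\al h(u)\le I(p_u)\le n/u$, where the second inequality holds because $\|V(e_a)\|_2\le1$. In particular $h(1/\al)\le n/2$. Integrating from this point in both directions gives
\[h(u)\le\begin{cases}\frac n2\big(1-\log(\al u)\big),&u\le1/\al,\\[2pt] \frac n2\,e^{1-\al u},&u\ge1/\al.\end{cases}\]
Thus $\int_0^\infty h(u)du\le3n/(2\al)$, and $uh(u)$ vanishes at $0$ and at $\infty$. By \eqref{debruijn}, \eqref{contract} and integration by parts,
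\[D(\rho\|E\rho)=\frac12\int_0^\infty I(\rho_u)\,du\le-s\int_0^\infty uh'(u)\,du=s\int_0^\infty h(u)\,du\le\frac{3ns}{2\al}.\]
Since $I(\rho)=ns$, the proof is complete.
\end{proof}

The next lemma is the usual chain rule for relative entropy. We set $\al_c=\infty$ for the trivial group.

\begin{lemma}\label{chain}
If $K$ is a closed connected normal subgroup of $G$, then $\al_c(G)\ge\min\{\al_c(K),\al_c(G/K)\}$.
\end{lemma}
\begin{proof}
Let $\la$ be the minimum, and let $E_K\rho(x)=\int_K\rho(kx)\,dk$. Choose the basis $(e_a)$ adapted to $\mathfrak g=\mathfrak k\oplus\mathfrak k^\perp$. The inequality on $K$, applied to $k\mapsto\rho(kx)$ and averaged over $x$, gives
\[2\la\big(H(\rho)-H(E_K\rho)\big)\le\sum_{e_a\in\mathfrak k}\gamma_\rho(\partial_a\rho).\]
The ideals $\mathfrak k$ and $\mathfrak k^\perp$ commute, so $\partial_aE_K=E_K\partial_a$ for $e_a\in\mathfrak k^\perp$. The inequality on $G/K$ and Lemma \ref{mono} give
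\[2\la\big(H(E_K\rho)-H(E\rho)\big)\le\sum_{e_a\in\mathfrak k^\perp}\gamma_{E_K\rho}(E_K\partial_a\rho)\le\sum_{e_a\in\mathfrak k^\perp}\gamma_\rho(\partial_a\rho).\]
It remains to add the two estimates.
\end{proof}

For a general $\rho$, we deform the metric until either Proposition \ref{iso} or Lemma \ref{chain} applies. The scheme of splitting at a sublattice of determinant one comes from \cite{SW,RS}.

\begin{theorem}\label{torus}
For every flat torus $\T$ with dual lattice $L$,
\[\frac{2\pi e}3\,\si(L)^2\le\al_c(\T)\le2\pi e^2\si(L)^2 .\]
\end{theorem}
\begin{proof}
The upper bound follows from Theorem \ref{scalar}. Put $\la=2\pi e/3$. By scaling, it suffices to prove that $\si(L)\ge1$ implies $\al_c(\T)\ge\la$. We argue by induction on $n=\dim\T$, the case $n=0$ being trivial. Fix $\rho$ and let $J=J(\rho)$.

If $J$ is singular, then $\rho$ is invariant under a subtorus of positive dimension. It descends to a quotient of smaller dimension whose dual lattice lies in $L$, and the induction hypothesis applies.

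Assume that $J$ is invertible. For a positive definite matrix $C$, let $\T_C$ be the same group with the flat metric whose Laplacian is $\sum_{a,b} C_{ab}\partial_a\partial_b$. In orthonormal coordinates, $\T_C$ has dual lattice $C^{1/2}L$, and the Fisher matrix of $\rho$ is $C^{1/2}JC^{1/2}$. The relative entropy does not depend on $C$.

Let $C_1=sJ^{-1}$, with $s>0$ chosen so that $\det(C_1^{1/2}L)=1$. As $\det L\ge1$, we have $\det C_1\le1$. By the inequality of arithmetic and geometric means,
\[\tr(C_1J)=ns\le n(\det J)^{1/n}\le\tr J .\]
Put $C_t=(1-t)1+tC_1$. By linearity and by the log-concavity of the determinant,
\begin{equation}\label{path}
\tr(C_tJ)\le I(\rho),\qquad\det(C_t^{1/2}L)\ge1,\qquad0\le t\le1 .
\end{equation}
Let $m(t)$ be the minimum of $\det(C_t^{1/2}M)^{1/\rank M}$ over sublattices with $0<\rank M<n$, and put $m(t)=\infty$ if $n=1$. We have $m(0)\ge1$. The function $m$ is continuous, because $C\le c^2C'$ implies $\det(C^{1/2}M)\le c^{\rank M}\det(C'^{1/2}M)$ for all $M$.

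Suppose that $m(1)\ge1$. Then $\si(C_1^{1/2}L)\ge1$, so $\al(\T_{C_1})\ge2\pi e$ by Theorem \ref{scalar}. On $\T_{C_1}$ the Fisher matrix of $\rho$ is $s\cdot1$. Proposition \ref{iso} and \eqref{path} give $2\la D(\rho\|E\rho)\le\tr(C_1J)\le I(\rho)$.

Otherwise $m(t)=1$ for some $t$. Then $L'=C_t^{1/2}L$ satisfies $\si(L')\ge1$ and has a sublattice $M$ with $0<\rank M<n$ and $\det M=1$. By minimality, $M=L'\cap\operatorname{span}M$. Its annihilator $K\subset\T_{C_t}$ is therefore a subtorus. The quotient $\T_{C_t}/K$ has dual lattice $M$, and $\si(M)\ge1$. The dual lattice of $K$ is the orthogonal projection of $L'$ onto $M^\perp$. Each of its sublattices is the projection of some $M'$ with $M\subset M'\subset L'$, and has determinant $\det M'/\det M\ge1$. The induction hypothesis applies to both tori, and Lemma \ref{chain} gives $\al_c(\T_{C_t})\ge\la$. Again $2\la D(\rho\|E\rho)\le\tr(C_tJ)\le I(\rho)$.
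\end{proof}

\subsection{Compact Lie groups}
\begin{theorem}\label{lie}
For every compact connected Lie group $G$ with a bi-invariant metric,
\[\frac{\al(G)}{3e}\le\al_c(G)\le\al(G).\]
\end{theorem}
\begin{proof}
Let $K=[G,G]$. It is closed, connected and semisimple, and $G/K$ is a flat torus. If this torus is nontrivial, Theorems \ref{scalar} and \ref{torus} give
\[\al_c(G/K)\ge\frac{\al(G/K)}{3e}\ge\frac{\al(G)}{3e}.\]
If $K$ is nontrivial, let $\kappa>0$ be the smallest eigenvalue of its Ricci tensor $-\frac14\sum_a\operatorname{ad}(e_a)^2|_{\mathfrak k}$, with eigenvector $\xi$. The complete Bakry--\'Emery theorem \cite[Theorem 1.2]{LJL} states, in our normalization, that Ricci curvature at least $\kappa$ implies $\kappa$-CLSI for the heat semigroup. So $\al_c(K)\ge\kappa$. The function $g\mapsto\lan\Ad_g\xi,\xi\ran$ is an eigenfunction of $A$ with eigenvalue $4\kappa$, whence $\al(G)\le4\kappa$. As $4<3e$, Lemma \ref{chain} finishes the proof.
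\end{proof}

\section{Fourier multipliers on group von Neumann algebras}
Let $\Gamma$ be a discrete group, with left regular representation $\la(\cdot)$ and group von Neumann algebra $\LL(\Gamma)$. Let $\psi:\Gamma\to[0,\infty)$ be conditionally negative definite, symmetric, and zero at the identity. By Schoenberg's theorem,
\[T_t(\la(g))=e^{-t\psi(g)}\la(g)\]
is a symmetric quantum Markov semigroup. Moreover $\psi(g)=|b(g)|^2$, where $b:\Gamma\to\HH$ is a cocycle for an orthogonal representation $\pi$. Thus
\begin{equation}\label{cocycle}
b(gh)=b(g)+\pi_gb(h),\qquad2\lan b(g),b(h)\ran=\psi(g)+\psi(h)-\psi(g^{-1}h).
\end{equation}

\begin{theorem}\label{integer}
If $\psi$ takes integer values, then $T_t$ satisfies $\frac1{3\pi}$-CLSI.
\end{theorem}

By \eqref{cocycle}, the vectors $\sqrt2\,b(g)$ generate an integral lattice, possibly of infinite rank, and all its sublattices have determinant at least one. Theorem \ref{torus} does not apply directly, because $\Gamma$ acts nontrivially on this lattice and need not be amenable. We use instead that the operator $S$ is equivariant, and that integrality bounds its norm.

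\subsection{Integral lattices}
The next lemma is an uncertainty principle. It was suggested by the commuting lattice translations in position and momentum used in \cite{GKP}.

\begin{lemma}\label{third}
In Lemma \ref{kernel}, suppose that $\lan k,l\ran\in\pi\Z$ for all $k,l\in\Sigma$. Then $\|S\|^2\le1/3$.
\end{lemma}
\begin{proof}
Taking $z=\pm i$ in \eqref{mehler}, we find for $k,l\in\Sigma$ that
\[\big\lan e^{iW(k)},\sin(\tfrac\pi2N)\,e^{iW(l)}\big\ran=e^{-(|k|^2+|l|^2)/2}\sin\lan k,l\ran=0 .\]
Since $\Sigma$ is a group, these exponentials span a dense subspace of $L_2(\mathcal F)$. So the quadratic form of $\sin(\frac\pi2N)$ vanishes on $L_2(\mathcal F)$.

Fix a unit vector $h$, and put $V=V(h)$ and $\theta=\|V\|_2^2$. The reflection $W\mapsto-W$ preserves $\mathcal F$. Hence $V$ is odd, and $V_j=0$ for even $j$. The identity $\lan V,\sin(\frac\pi2N)V\ran=0$ now reads
\[\sum_{j\equiv1\ (\mathrm{mod}\ 4)}\|V_j\|_2^2=\sum_{j\equiv3\ (\mathrm{mod}\ 4)}\|V_j\|_2^2=\frac\theta2 .\]
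As $V$ is an orthogonal projection of $W(h)$, which lies in the first chaos,
\[\theta=\lan V,W(h)\ran\le\|V_1\|_2\le\sqrt{\theta/2}.\]
So $\theta\le1/2$. Lemma \ref{kernel} i) gives $\|S(h)\|^2\le\frac\theta2+\frac13\cdot\frac\theta2\le\frac13$.
\end{proof}

\subsection{Contraction of Fisher information}
Let $\M=\LL(\Gamma)\bten\R$, and write $T_t$ also for $T_t\ten\id_\R$. We only need to test elements of $\C\Gamma\ten\R$. Passing to the subgroup generated by the support of such an element, we may assume that $\Gamma$ is countable and $\HH$ is separable.

\begin{prop}\label{fisher}
Fix $t>0$ and put $k_g=\sqrt{2t}\,b(g)$. Let $S:\HH\to L_2(\Omega;\HH)$ be a bounded operator such that for all $g\in\Gamma$,
\[S\pi_g=(\vartheta_{\pi_g}\ten\pi_g)S,\qquad\EE[e^{iW(k_g)}S(k_g)]=e^{-|k_g|^2/2}k_g .\]
Then $I(T_t\rho)\le\|S\|^2I(\rho)$ for all positive invertible $\rho\in\C\Gamma\ten\R$.
\end{prop}
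\begin{proof}
Let $W'$ be an independent copy of $W$, defined on $\Omega'$. The group $\Gamma$ acts on both Gaussian spaces through $\pi$. Consider the finite von Neumann algebras
\[\M\subset\M'=(L_\infty(\Omega')\rtimes\Gamma)\bten\R\subset\hat\M=(L_\infty(\Omega\times\Omega')\rtimes\Gamma)\bten\R ,\]
and let $E_\Omega:\hat\M\to\M'$ be integration over $\Omega$. We use the derivation of \cite[Section 3.1]{BGJ2} and the standard Gaussian dilation,
\[\delta(\la(g)\ten a)=iW'(b(g))\la(g)\ten a,\qquad\iota(\la(g)\ten a)=e^{iW(k_g)}\la(g)\ten a .\]
Then $I(\rho)=\gamma_\rho(\delta\rho)$. By the cocycle identity, $\iota$ extends to a trace preserving $*$-homomorphism $\M\to\hat\M$, and $E_\Omega\circ\iota=T_t$.

The derivation takes values in the $\M$-bimodule
\[\mathcal X=\overline{\operatorname{span}}\{W'(h)x:h\in\HH,\ x\in\M\}\cong\HH_\C\ten\ell_2(\Gamma)\ten L_2(\R).\]
The map $F\ten h\mapsto FW'(h)$ embeds $L_2(\Omega;\HH)$ isometrically in $L_2(\Omega\times\Omega')$. Denote the image of $S(h)$ by $W'(Sh)$, and define
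\[\hat S:\mathcal X\to L_2(\hat\M),\qquad\hat S\big(W'(h)x\big)=W'(Sh)\,\iota(x).\]
On the summand of $\mathcal X$ indexed by $g$, this map is $S\ten\id$ followed by multiplication with the unimodular function $e^{iW(k_g)}$. Different summands have orthogonal images. Hence $\|\hat S\|\le\|S\|$.

The first assumption on $S$ gives $\iota(\la(g))W'(Sh)=W'(S\pi_gh)\,\iota(\la(g))$. Therefore
\[\hat S(x\xi y)=\iota(x)\,\hat S(\xi)\,\iota(y),\qquad\xi\in\mathcal X,\]
first for $x,y\in\C\Gamma\ten\R$, and then for $x,y\in\M$ by normality. Taking $x=y=(\rho+s)^{-1/2}$ in \eqref{bkm}, we obtain
\[\gamma_{\iota(\rho)}(\hat S\xi)\le\|S\|^2\gamma_\rho(\xi).\]
The second assumption gives
\[E_\Omega\hat S\delta(\la(g))=iW'\big(\EE[e^{iW(k_g)}S(b(g))]\big)\la(g)=e^{-t\psi(g)}\delta(\la(g)).\]
That is, $\delta\circ T_t=E_\Omega\circ\hat S\circ\delta$. By Lemma \ref{mono},
\[I(T_t\rho)=\gamma_{E_\Omega\iota(\rho)}(E_\Omega\hat S\delta\rho)\le\gamma_{\iota(\rho)}(\hat S\delta\rho)\le\|S\|^2I(\rho).\qedhere\]
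\end{proof}

\begin{proof}[Proof of Theorem \ref{integer}]
The constant operator $S(h)=1\ten h$ satisfies the assumptions of Proposition \ref{fisher} for every $t$. So $t\mapsto I(T_t\rho)$ is non-increasing, as is already known from non-negative curvature.

Now take $t=\pi$, and let $\Sigma$ be the additive group generated by the vectors $k_g=\sqrt{2\pi}\,b(g)$. By \eqref{cocycle}, $\Sigma$ is invariant under every $\pi_g$, and all inner products in $\Sigma$ are integer multiples of $\pi$. In particular $\Sigma$ is discrete. Lemmas \ref{kernel} and \ref{third} and Proposition \ref{fisher} give
\[I(T_\pi\rho)\le\tfrac13I(\rho).\]
By \eqref{debruijn},
\[D(\rho\|E\rho)\le\pi\sum_{j\ge0}I(T_{j\pi}\rho)\le\frac{3\pi}2I(\rho).\qedhere\]
\end{proof}

\begin{exam}{\rm
Let $|\cdot|$ be the word length for a symmetric generating set $S$, and assume that it is conditionally negative definite. For finite $S$, the CLSI constant given in \cite[Section 3.1]{BGJ2} is $\big(4\log\frac{2|S|(|S|+1)}{|S|-1}\big)^{-1}$, which tends to $0$ as $|S|$ grows. Theorem \ref{integer} gives $\frac1{3\pi}$ for every $S$, finite or infinite. The spectral gap is $1$, so the CLSI constant of every word-length semigroup lies in $[\frac1{3\pi},1]$.}
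\end{exam}

\section{Other examples}
\subsection{Transference semigroups}
Suppose that $G$ acts continuously on a finite von Neumann algebra $\M$ by trace preserving automorphisms $\beta_g$. Averaging $\beta_g$ against the heat kernel defines a symmetric quantum Markov semigroup on $\M$. The embedding $x\mapsto(g\mapsto\beta_gx)$ into $L_\infty(G;\M)$ preserves the trace and intertwines both the semigroups and their conditional expectations. By Theorems \ref{scalar} and \ref{lie}, the semigroup on $\M$ satisfies $\frac{2\pi}{3v(G)}$-CLSI, whatever the action. For a torus, Theorem \ref{torus} improves this by a factor $e$.

\begin{exam}[Schur multipliers]{\rm
Let $b_1,\dots,b_m$ be points of a lattice $L\subset\RR^n$. The torus acts on $M_m(\C)$ by conjugation with the diagonal unitaries $(e^{2\pi i\lan b_j,x\ran})_j$. After dividing the generator by $4\pi^2$, we see that
\[T_t(e_{ij})=e^{-t|b_i-b_j|^2}e_{ij}\]
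satisfies $\frac e{6\pi}\si(L)^2$-CLSI, independently of $m$ and $n$.}
\end{exam}

\subsection{Quantum tori}
Let $\R_\theta$ be the von Neumann algebra of the $n$-dimensional quantum torus, with monomials $u^m$, $m\in\Z^n$. The standard metric was treated in \cite[Section 6.2]{BGJ2}. For a general flat metric there is no product structure to use.

\begin{cor}\label{qtori}
Let $C$ be a positive definite real matrix, and let $L=C^{1/2}\Z^n$. For every $\theta$, the optimal CLSI constant $\la$ of the semigroup $T_t(u^m)=e^{-t\lan m,Cm\ran}u^m$ on $\R_\theta$ satisfies
\[\frac e{6\pi}\,\si(L)^2\le\la\le\frac{e^2}{2\pi}\,\si(L)^2 .\]
\end{cor}
\begin{proof}
We use the two-way transference of \cite{BGJ2}. The maps $u^m\mapsto z^m\ten u^m$ and $z^m\mapsto u^m\ten\overline{u^m}$ are trace preserving $*$-homomorphisms, where the bar refers to the conjugate algebra. They embed each of the quantum and the commutative semigroups in an amplification of the other. So the two semigroups have the same CLSI constant. The commutative one has generator $A/4\pi^2$ on the torus with dual lattice $L$, and Theorem \ref{torus} applies.
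\end{proof}

\subsection{Lattice sums}
We close by showing that Theorem \ref{scalar} contains a reverse Minkowski theorem, so that the estimate of the return time becomes a consequence of the log-Sobolev inequality. We include this for comparison with \cite{RS,LRR} and claim no priority for the order of the estimate.

\begin{rem}{\rm
Let $L\subset\RR^n$ satisfy $\si(L)\ge1$, and put $\al=2\pi e$. In the notation of Proposition \ref{iso},
\[\|p_u\|_\infty=p_u(0)=\sum_{k\in L}e^{-2\pi^2u|k|^2}.\]
Pairing opposite points of $\Lambda$ gives $p_u(z)\ge p_u(0)e^{-|z|^2/2u}$. Hence $\log p_u(0)\le H(p_u)+n/2$, which is at most $n$ for $u=1/\al$. By Gross's theorem \cite{Gross}, $\|p_{u+w}\|_2\le\|p_u\|_q$ with $q=1+e^{-\al w}$. Therefore
\[\log p_{2(u+w)}(0)=2\log\|p_{u+w}\|_2\le2(q-1)\log\|p_u\|_\infty\le2ne^{-\al w}.\]
In other words,
\[\sum_{k\in L}e^{-\pi s^2|k|^2}\le\exp\big(2ne^{1-es^2/2}\big),\qquad s^2\ge2/e .\]
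The sum is thus at most $3/2$ for $s$ of order $\sqrt{\log n}$. This order is attained by $\Z^n$; the value in \cite{RS} is $s=10(\log n+2)$.}
\end{rem}

\end{document}
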